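\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\HSpin}{HSpin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ed}{ed}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\lev}{\mathfrak{l}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Spinors and lines of stable vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Garibaldi and Guralnick that spin and half-spin groups act generically freely, as group schemes, on their spinor modules. The argument is the same in all characteristics. It needs no classification of conjugacy classes, no embedding in $E_8$, and no computer.
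\end{abstract}

\maketitle

\section{Introduction}

A generically free representation $V$ of an algebraic group $G$ bounds the essential dimension of $G$ above by $\dim V - \dim G$. For spin groups, such bounds are one half of the exact formulas found in \cite{BRV} and \cite{ChM} in characteristic zero and extended to other fields in \cite{GG} and \cite{Totaro}. The purpose of this note is to simplify the proof that the relevant representations are generically free.

\subsection*{Generically free actions}
Call a representation $V$ of $G$ over a field $k$ \emph{generically free} if $V$ has a dense open subset whose points, over all extensions of $k$, have trivial scheme-theoretic stabilizer. Let $\Spin_n$ be the split spin group. When $4$ divides $n$, let $\HSpin_n$ be its image in a half-spin representation. We prove the following, which is \cite[Th.~1.1]{GG}.

\begin{thm} \label{MT}
Let $k$ be any field and let $n \ge 15$. These actions are generically free:
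\begin{enumerate}
\item \label{MT.odd} $\Spin_n$ on the spin representation, for $n$ odd;
\item \label{MT.2} $\Spin_n$ on a half-spin representation, for $n \equiv 2 \bmod 4$;
\item \label{MT.0} $\Spin_n$ on the direct sum of a half-spin representation and the vector representation, for $n \equiv 0 \bmod 4$;
\item \label{MT.half} $\HSpin_n$ on a half-spin representation, for $n \equiv 0 \bmod 4$ and $n \ge 20$.
\end{enumerate}
\end{thm}

In characteristic zero the result goes back to Andreev and V.~L.~Popov \cite{AP} for large $n$ and to A.~M.~Popov \cite{Popov} in general. Garibaldi and Guralnick prove it by comparing the dimension of each conjugacy class with the codimension of its fixed space. This is quick for $n > 20$. For $n = 18$ and $20$ it requires an analysis of unipotent, nilpotent, and semisimple classes, with a separate treatment of characteristic $2$. For $n = 15$ and $16$ they use $E_8$, and in characteristic $2$ an appendix by Premet or a result from \cite{GL}. The Lie algebra stabilizers for $n \le 20$ in characteristic $2$ are found by computer. The general classification of generic stabilizers in \cite{GL}, \cite{GG2}, and their companion papers also proceeds case by case and partly by computer.

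\subsection*{Lines of stable vectors}
Our proof does not look at the fixed spaces of group elements at all. If the vectors that are not stable have codimension at least $2$, then a generic line in $\mathbb{P}(V)$ avoids them. Because the line is complete and $G$ is affine, only finitely many elements of $G$ fix a vector above the line, and this forces the generic stabilizer in $G(k)$ to be trivial (Proposition \ref{line}). For even $n \ge 18$ the codimension is estimated by counting signs (Lemma \ref{count}). For the Lie algebra it suffices to produce one vector with zero stabilizer (Lemma \ref{lie}). The cases $n = 15$ and $16$ come down to a matrix that becomes diagonal when a parameter is set to zero (Lemma \ref{hadamard}).

Several ingredients are borrowed. The properness argument in Proposition \ref{line} is Mumford's \cite[Ch.~2, \S1]{GIT}. Over $\mathbb{C}$, the proposition is close to a result of Schwarz, recalled in \cite{KLS}: if a module is stable and its non-principal locus has codimension at least $2$, then its principal stabilizer is the kernel of the action. Lemma \ref{lie} combines an infinitesimal form of the slice method with the dimension count and the degeneration to root elements used in \cite{AP} and \cite[\S2]{GG}. The sixteen weights in Lemma \ref{hadamard} are those of Premet's appendix to \cite{GG}. The passage from even $n$ to odd $n$, and the use of a finite generic stabilizer to settle $n = 15$ and $16$, follow \cite{GG}. No result of these papers is assumed.

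Apart from standard facts about algebraic groups and Clifford algebras, for which see \cite{Chevalley} and \cite{KMRT}, we quote only the Cartan decomposition \cite[Cor.~2.17]{IM}, \cite[Th.~1.1]{AHH}. It says that, for a semisimple group $G$ with maximal torus $T$ over an algebraically closed field $k$,
\begin{equation} \label{cartan}
G(k((t))) = \bigcup_{\nu} G(k[[t]]) \, \nu(t) \, G(k[[t]]),
\end{equation}
where $\nu$ runs over the cocharacters of $T$.

\subsection*{Notation}
From now on $k$ is algebraically closed, of any characteristic. This loses nothing: a proper closed subset of $V \otimes \bar{k}$ has proper closed image in $V$, so generic freeness descends from $\bar{k}$.

For $v \in V$ we write $G_v$ for the stabilizer group scheme. Its Lie algebra $\g_v$ is the kernel of the map $x \mapsto xv$ on the Lie algebra $\g$ of $G$. Both $\dim \g_v$ and $\dim G_v$ are upper semicontinuous in $v$. We use the following test:
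\begin{equation} \label{test}
\parbox{0.82\textwidth}{\emph{If the vectors $v$ with $G_v(k) = 1$ are dense in $V$, and $\g_v = 0$ for at least one $v$, then $V$ is generically free.}}
\end{equation}
Indeed, the first condition on $v$ is constructible by Chevalley's theorem and the second is open, so both hold at the $k$-points of a dense open set. Over that set the scheme of stabilizers is unramified. Its identity section is therefore an open immersion, and as it is onto on $k$-points, it is an isomorphism.

\section{Stabilizers along a line}

In this section $G \ne 1$ is a semisimple group with maximal torus $T$. Given a cocharacter $\nu$ of $T$, call a character $\la$ of $T$ \emph{$\nu$-negative} if $\langle \la, \nu \rangle < 0$.

\begin{prop} \label{line}
Let $V$ be a faithful representation of $G$. Suppose that, for every $\nu \ne 0$, the number of $\nu$-negative weights of $V$, counted with multiplicity, exceeds the number of $\nu$-negative roots by at least $2$. Then the vectors $v$ with $G_v(k) = 1$ are dense in $V$.
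\end{prop}

\begin{proof}
Let $V_\nu$ be the sum of the weight spaces whose weights are not $\nu$-negative. It is stable under the parabolic subgroup $P_\nu$ defined by $\nu$, and $\dim G/P_\nu$ is the number of $\nu$-negative roots. Hence, for $\nu \ne 0$, the cone $G \cdot V_\nu$ is closed and has dimension at most $\dim G/P_\nu + \dim V_\nu \le \dim V - 2$. Only finitely many subspaces occur as $V_\nu$, so
\[
Z := \bigcup_{\nu \ne 0} G \cdot V_\nu
\]
is a closed cone of codimension at least $2$.

We claim that \emph{if $E$ is a subspace of $V$ with $E \cap Z = \{0\}$, then only finitely many $g \in G(k)$ fix a nonzero vector of $E$.} These elements form the image in the affine variety $G$ of
\[
Y := \{ (g, [e]) \in G \times \mathbb{P}(E) \mid ge = e \},
\]
so it is enough to show that $Y$ is complete. We apply the valuative criterion. Take a point $(g, [e])$ of $Y$ over $k((t))$, and scale $e$ so that it lies in $E \otimes k[[t]]$ and $e(0) \ne 0$. Write $g = a \, \nu(t) \, b$ as in \eqref{cartan}. Then $\nu(t) b e = a^{-1} e$ has coordinates in $k[[t]]$, so the components of $be$ of $\nu$-negative weight are divisible by $t$. That is, $b(0) e(0) \in V_\nu$. Since $e(0) \notin Z$, we must have $\nu = 0$. Thus $g \in G(k[[t]])$, and the claim is proved.

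Fix $u \notin Z$. By the claim, $G_u(k)$ is finite. The set $Z + ku$ has dimension less than $\dim V$ and the action is faithful, so a generic $v \in V$ lies outside $Z + ku$ and is fixed by no nonidentity element of $G_u(k)$. For such a $v$, the plane $E = ku + kv$ meets $Z$ only in $0$, and each nonidentity element of $G(k)$ fixes at most a $1$-dimensional subspace of $E$. By the claim again, every vector of $E$ outside finitely many such subspaces has trivial stabilizer in $G(k)$. So $v$ is in the closure of the set of vectors with trivial stabilizer in $G(k)$. As $v$ was generic, that set is dense.
\end{proof}

\section{Weights of half-spin representations} \label{weights.sec}

Let $n = 2r$ and let $V$ be a half-spin representation of $\Spin_n$. We work in $\R^r$ with its standard basis $\e_1, \ldots, \e_r$ and inner product. The roots are the vectors $\pm \e_i \pm \e_j$ with $i \ne j$, and the vector representation $W$ has weights $\pm \e_i$. The weights of $V$ are the $2^{r-1}$ vectors $\frac12(\pm 1, \ldots, \pm 1)$ in which the number of plus signs has a prescribed parity. The two choices of parity are exchanged by an automorphism of $\Spin_n$ that preserves $W$, so we take the parity to be even.

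Each weight space of $V$ is a line $kv_\la$. For a weight $\la$ and a root $\alpha$, the sum $\la + \alpha$ is a weight exactly when $(\la, \alpha) = -1$. In that case the root vector $e_\alpha$ sends $v_\la$ to a nonzero multiple of $v_{\la + \alpha}$, whatever the characteristic; otherwise $e_\alpha v_\la = 0$. The \emph{distance} between two weights is the number of coordinates in which they differ. It is even, and it equals $2$ exactly when their difference is a root.

\begin{lem} \label{count}
Let $r \ge 9$ and $0 \ne \nu \in \R^r$. The number of weights $\la$ of $V$ with $(\la, \nu) < 0$ exceeds the number of roots $\alpha$ with $(\alpha, \nu) < 0$ by at least $2$.
\end{lem}

\begin{proof}
The argument will apply to both parities, so we may permute coordinates and change signs to arrange that $\nu_1 \ge \cdots \ge \nu_r \ge 0$. If $\nu_3 = 0$, there are at most $4r - 6$ negative roots, while all $2^{r-3}$ weights that begin with two minus signs are negative. This suffices.

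Suppose that $\nu_3 > 0$. Let $I$ be a proper subset of the coordinates with $r - |I|$ even, and prescribe signs on $I$ for which $\sum_{i \in I} \pm \nu_i < 0$. Negating all coordinates outside $I$ groups the $2^{r-1-|I|}$ weights with these signs into pairs $\{\la, \la'\}$ with $(\la + \la', \nu) < 0$. So at least $2^{r-2-|I|}$ of them are negative. We apply this to the following disjoint sets of weights, which are described by their first few signs; a dot marks a coordinate outside $I$.
\[
\begin{array}{c|c|c}
r & \text{signs} & \text{negative weights obtained} \\ \hline
\text{odd} & (\cdot, \cdot, -),\ (-,-,+) & 5 \cdot 2^{r-5} \\
\text{even} & (\cdot, \cdot, -, -),\ (-,-,+,-),\ (-,-,-,+) & 3 \cdot 2^{r-5}
\end{array}
\]
There are at most $r(r-1)$ negative roots. The required inequality reads $80 \ge 72 + 2$ for $r = 9$ and $96 \ge 90 + 2$ for $r = 10$. Replacing $r$ by $r + 2$ quadruples the left side and less than doubles the right side.
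\end{proof}

\begin{rmk*}
The lemma fails for $r = 8$, by the smallest possible margin: if $\nu$ is itself a weight of $V$, there are $29$ negative weights and $28$ negative roots.
\end{rmk*}

\section{Proof of Theorem \ref{MT} for $n > 16$}

Let $r \ge 9$, let $V$ be a half-spin representation of $\Spin_{2r}$, and let $G$ be the image of $\Spin_{2r}$ in $\GL(V)$. So $G = \Spin_{2r}$ for $r$ odd and $G = \HSpin_{2r}$ for $r$ even. The character group $T^*$ of the maximal torus $T$ of $G$ is generated by the weights of $V$, and $\g = \tor \oplus \bigoplus_\alpha k e_\alpha$ with $\tor = \Hom(T^*, k)$.

\begin{lem} \label{lie}
There is a vector $v \in V$ with $\g_v = 0$.
\end{lem}

\begin{proof}
Divide the coordinates into blocks $A$, $B$, $C$, of sizes $3, 3, r-6$ if $r$ is odd and $2, 4, r-6$ if $r$ is even. The union of any two blocks has even size, at least $6$. Let $\Lambda$ consist of the four weights whose plus signs occupy the sets
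\[
\emptyset, \quad A \cup B, \quad A \cup C, \quad B \cup C.
\]
Any two of them are at distance at least $6$. Put $u := \sum_{\la \in \Lambda} v_\la$.

Let $\lev$ be the span of $\tor$ and the $e_\alpha$ for $\alpha = \e_i - \e_j$ with $i$ and $j$ in the same block; we call these the roots of $\lev$. Let $\Omega$ be the set of weights at distance at least $4$ from every member of $\Lambda$, and let $N$ be the span of the corresponding weight vectors. Permuting coordinates within a block preserves $\Omega$, so $N$ is stable under $\lev$.

\smallskip
\emph{Step 1: $\g_u \subseteq \lev$.} On two coordinates in different blocks, the members of $\Lambda$ display all four pairs of signs. On two coordinates in the same block, they display $(+,+)$ and $(-,-)$. So if $\alpha$ is not a root of $\lev$, there is a $\la \in \Lambda$ such that $\la + \alpha$ is a weight. This weight is at distance at least $4$ from the other members of $\Lambda$. Hence, for $x \in \g$, the coefficient of $v_{\la + \alpha}$ in $xu$ is a nonzero multiple of the coefficient of $e_\alpha$ in $x$.

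\smallskip
\emph{Step 2: some $u' \in N$ is killed by no nonzero element of $\lev$.} Let $\alpha = \e_i - \e_j$ be a root of $\lev$. The rank of $e_\alpha$ on $N$ is the number of weights in $\Omega$ with signs $(+,-)$ in positions $(i,j)$. There are $2^{r-3}$ weights of $V$ with these signs, and each member of $\Lambda$ is within distance $2$ of just $r - 2$ of them. So the rank is at least
\[
2^{r-3} - 4(r-2) > (r-6)^2 + 20 \ge |A|^2 + |B|^2 + |C|^2 = \dim \lev.
\]
(The first inequality reads $36 > 29$ for $r = 9$, and the gap grows with $r$.)

Every $x \in \lev \setminus \tor$ also has rank greater than $\dim \lev$ on $N$. To see this, pick a cocharacter $\nu$ taking distinct values on the roots, and positive on some root that occurs in $x$. If $\alpha$ is the root occurring in $x$ on which $\nu$ is largest, then $s^{\langle \alpha, \nu \rangle} \Ad(\nu(s)^{-1}) x$ tends to a nonzero multiple of $e_\alpha$ as $s \to 0$, and rank cannot increase in a limit.

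It follows that $\{ (x, y) \in (\lev \setminus \tor) \times N \mid xy = 0 \}$ has dimension less than $\dim N$. We may therefore choose $u' \in N$ that is killed by no element of $\lev \setminus \tor$ and has nonzero coefficient on $v_\la$ for all $\la \in \Omega$. An element of $\tor = \Hom(T^*, k)$ that kills $u'$ vanishes on $\Omega$, so it remains to check that $\Omega$ generates $T^*$.

Consider a weight with $a$, $b$, $c$ plus signs in $A$, $B$, $C$, where $(a,b,c)$ is one of
\[
(1,1,2), \quad (1,2,1), \quad (2,1,1), \quad (2,2,2).
\]
Its distance from the first member of $\Lambda$ is $a + b + c \ge 4$. Its distance from the second is $|A \cup B| - (a + b - c) \ge 4$, and similarly for the other two. So it lies in $\Omega$. The differences of such weights include all $\pm \e_i \pm \e_j$ with $i$ and $j$ in different blocks, and these generate the root lattice. As all weights of $V$ are congruent modulo the root lattice, $\Omega$ generates $T^*$.

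\smallskip
\emph{Step 3: we may take $v = u + su'$ for some $s \in k$.} Let $\pi \colon V \to N$ be the projection along the other weight spaces, and note that $\pi(xu) = 0$ for all $x \in \g$. Define linear maps $\phi_s \colon \g \to V$ by
\[
\phi_s(x) := xu + s(1 - \pi)(xu') + \pi(xu').
\]
For $s \ne 0$, comparing components in $N$ and in $\ker \pi$ shows that $\ker \phi_s = \g_{u + su'}$. If $\phi_0(x) = 0$, then $xu = 0$ and $\pi(xu') = 0$. By Step 1, $x$ is in $\lev$, so $xu' = \pi(xu') = 0$, and $x = 0$ by Step 2. Thus $\phi_0$ is injective, and hence so is $\phi_s$ for all but finitely many $s$.
\end{proof}

\subsection*{Case $n$ even}
Proposition \ref{line} applies to $G$ by Lemma \ref{count}. Together with Lemma \ref{lie} and \eqref{test}, it shows that $G$ acts generically freely on $V$. This proves \eqref{MT.2} and \eqref{MT.half}. When $4$ divides $n = 2r$, it follows that the stabilizer in $\Spin_n$ of a generic $v \in V$ is the kernel $\mu_2$ of $\Spin_n \to \HSpin_n$. That kernel acts faithfully on $W$ by scalars, so the stabilizer of $(v, w)$ is trivial for every nonzero $w \in W$. This proves \eqref{MT.0} for $n > 16$.

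\subsection*{Case $n$ odd}
Take $2r = n + 1$. The restriction of $V$ to $\Spin_n$ is the spin representation, which is faithful. So $\Spin_n$ is a closed subgroup of $G$, and it acts generically freely on $V$ because $G$ does. This proves \eqref{MT.odd} for $n > 16$.

\section{Proof of Theorem \ref{MT} for $n = 15$ and $16$}

Now let $G = \Spin_{16}$, with maximal torus $T$, and keep the notation of \S\ref{weights.sec}. Let $\gamma_1, \ldots, \gamma_8$ be the rows of
\[
\frac12 \begin{pmatrix} 1 & 1 \\ 1 & -1 \end{pmatrix}^{\otimes 3}.
\]
Each has $4$ or $8$ plus signs, so the $\pm \gamma_i$ are weights of $V$. They satisfy $(\gamma_i, \gamma_i) = 2$ and $(\gamma_i, \gamma_j) = 0$ for $i \ne j$; in particular they span $\R^8$. For $s \in k$, put
\[
v(s) := \sum_{i=1}^8 s^i (v_{\gamma_i} + v_{-\gamma_i}).
\]

\begin{lem} \label{hadamard}
For some $s \ne 0$, the vector $v = v(s)$ has $\g_v \subseteq \tor$ and $G_v(k)$ finite.
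\end{lem}

\begin{proof}
For a root $\alpha$, let $i = i(\alpha)$ be the least index with $(\alpha, \gamma_i) \ne 0$. Choose $\gamma = \pm \gamma_i$ so that $(\alpha, \gamma) = -1$, and put $\mu(\alpha) := \alpha + \gamma$. This is a weight of $V$, and
\begin{equation} \label{mu}
(\mu(\alpha), \gamma) = 1, \qquad (\mu(\alpha), \gamma_j) = 0 \quad \text{for $j < i$.}
\end{equation}
By the first equation, $\mu(\alpha)$ is none of the $\pm \gamma_j$.

Let $M(s)$ be the square matrix, indexed by roots, whose $(\alpha, \beta)$ entry is $s^{-i(\alpha)}$ times the coefficient of $v_{\mu(\alpha)}$ in $e_\beta v(s)$. This entry vanishes unless $\delta := \mu(\alpha) - \beta$ is $\pm \gamma_j$ for some $j$, in which case it is a nonzero multiple of $s^{j - i(\alpha)}$. In that case $(\mu(\alpha), \delta) = (\beta + \delta, \delta) = 1$. So by \eqref{mu}, either $j > i(\alpha)$, or else $\delta = \gamma$ and $\beta = \alpha$. Thus the entries of $M(s)$ are polynomials in $s$, and $M(0)$ is diagonal and invertible.

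Choose $s \ne 0$ with $M(s)$ invertible and put $v = v(s)$. Let $U$ be the span of the $v_{\pm \gamma_j}$. Suppose that $x = h + \sum c_\beta e_\beta$, with $h \in \tor$, satisfies $xv \in U$. As $hv \in U$, the vector $(c_\beta)$ is killed by $M(s)$, so it is zero. Therefore
\[
\{ x \in \g \mid xv \in U \} = \tor,
\]
and in particular $\g_v \subseteq \tor$.

The left side of this equation is the tangent space at $1$ to the closed subscheme $\{ g \in G \mid gv \in U \}$, which contains $T$. So the subscheme is smooth at $1$, and $T$ is its only irreducible component through $1$. It also contains $G_v$, so the identity component of $G_v(k)$ lies in $T(k)$. But an element of $T(k)$ that fixes $v$ is in the kernel of every $\gamma_i$, and there are only finitely many such elements.
\end{proof}

\subsection*{Case $n = 16$}
We apply \eqref{test} to $V \oplus W$. Let $v$ be as in Lemma \ref{hadamard}, and let $w \in W$ have a nonzero component in every weight space. An element of $\g_{(v,w)}$ lies in $\tor = \Hom(T^*, k)$ and vanishes on $\gamma_1, \e_1, \ldots, \e_8$. These generate $T^*$, so $\g_{(v,w)} = 0$.

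By the lemma and semicontinuity, $G_{v'}(k)$ is finite for generic $v' \in V$. The kernel of $\Spin_{16}(k) \to \SO_{16}(k)$ acts faithfully on $V$ by scalars, so $G_{v'}(k)$ acts faithfully on $W$. A finite group acting faithfully on a vector space acts freely outside finitely many proper subspaces. Hence the pairs $(v', w')$ with trivial stabilizer in $G(k)$ are dense in $V \oplus W$. This proves \eqref{MT.0} for $n = 16$.

\subsection*{Case $n = 15$}
By the previous case, there is a dense open subset $O$ of $V \oplus W$ on which stabilizers are trivial. Choose a point $(v, w)$ of $O$ at which the quadratic form on $W$ does not vanish. The subgroup $\Spin(w^\perp) \cong \Spin_{15}$ of $G$ fixes $w$ and acts on $V$ by its spin representation. The stabilizer of $v' \in V$ in this subgroup is contained in $G_{(v', w)}$, so it is trivial for all $v'$ in the nonempty open set $\{ v' \in V \mid (v', w) \in O \}$. This proves \eqref{MT.odd} for $n = 15$ and completes the proof of Theorem \ref{MT}. \qed

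\end{document}
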